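# Characters in Telescopic Homotopy Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the character isomorphisms of Hopkins–Kuhn–Ravenel, Stapleton and Lurie from Morava $E$-theory to all $T(n)$-local spectra. The theorem covers all $\pi$-finite spaces and all target heights $t<n$, allows local coefficients, and is compatible with transfers. Its explicit form was previously known only $K(n)$-locally, and we show that our characters see more than the $K(n)$-localization. The main ingredient is a fiberwise version of the wreath product argument of Carmeli, Schlank and Yanovski, which reduces $\pi$-finite spaces to finite groups.

## 1 Introduction

### 1.1 Main Results

Taking characters identifies the complexified representation ring of a finite group $G$ with the ring of class functions, and turns induction into summation. By Atiyah's completion theorem, its $p$-adic form is a statement about the $K$-theory of $BG$. Hopkins, Kuhn and Ravenel found the analogue for Morava $E$-theory, in which elements of $G$ are replaced by commuting tuples.

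Fix a prime $p$ and integers $0\le t<n$. Put $c=n-t$, $\Lambda=\mathbb Z_p^c$ and $\Lambda_s=\Lambda/p^s$. For a $\pi$-finite space $A$, the space
$$\mathcal LA=\operatorname*{colim}_s\operatorname{Map}(B\Lambda_s,A)$$
is again $\pi$-finite [Lur, §3.4].

**Theorem 1.1.1** ([HKR], [Sta], [Lur], [BM]). *There is a $K(t)$-local commutative $E_n$-algebra $C_t$ with isomorphisms*
$$L_{K(t)}(C_t\otimes_{E_n}E_n^A)\simeq C_t^{\mathcal LA}$$
*for all $\pi$-finite $A$, compatible with restrictions and transfers.*

The ring $C_t$ is obtained by splitting the $p$-divisible group of $E_n$. The transfers, however, exist for every $T(n)$-local spectrum [CSY]. It is therefore natural to ask for a character theory in that generality.

Ragimov [Rag] recently constructed a universal target for characters by means of an adjunction, and proved an abstract base change formula for it over $T(n)$-local commutative rings. For $K(n)$-local objects he computed the target and deduced an explicit character isomorphism, by descent from $E_n$. Such descent is unavailable in $\mathrm{Sp}_{T(n)}$ for $n\ge2$, since the telescope conjecture is false [BHLS]. The explicit telescopic statement remained open, and we prove it here.

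Let $W$ be the sum of the non-trivial complex characters of $\Lambda_1$. For a $T(n)$-local spectrum $M$, define
$$C_t(M)=L_{T(t)}\operatorname*{colim}_{s,k}\,(M\otimes S^{kW})^{h\Lambda_s},$$
where the colimit is taken in spectra along inflations and Euler classes. This functor is exact and lax symmetric monoidal. For $M=E_n$, the colimit inverts the Euler classes of all non-trivial characters, which is the usual construction of $C_t$.

**Theorem A** (4.2.2, 5.1.2). *For every $T(n)$-local spectrum $M$ and every $\pi$-finite space $A$, there is a natural isomorphism*
$$C_t(M^A)\simeq C_t(M)^{\mathcal LA}.$$
*The resulting character $M^A\to C_t(M)^{\mathcal LA}$ commutes, up to homotopy, with transfers along all maps of $\pi$-finite spaces.*

We deduce this from a statement about local systems. The formula for $C_t$ makes sense for spectra with a $\Lambda_r$-action. Applying it to the restriction along each $\alpha\colon B\Lambda_r\to A$ gives a functor
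$$\mathrm{Ch}_A\colon \mathrm{Fun}(A,\mathrm{Sp}_{T(n)})\to\mathrm{Fun}(\mathcal LA,\mathrm{Sp}_{T(t)}).$$

**Theorem B** (4.2.2, 5.1.1). *For every map $q\colon A\to B$ of $\pi$-finite spaces, the Beck–Chevalley maps*
$$\mathrm{Ch}_B\,q_*\to(\mathcal Lq)_*\mathrm{Ch}_A,\qquad (\mathcal Lq)_!\,\mathrm{Ch}_A\to \mathrm{Ch}_B\,q_!$$
*are isomorphisms, and they identify the norm of $q$ with the norm of $\mathcal Lq$.*

These results do not reduce to the $K(n)$-local case.

**Theorem C** (5.2.1). *For every $n\ge2$, there is a $T(n)$-local spectrum $M$ with $K(n)\otimes M=0$ and $C_0(M)\neq0$.*

The passage from finite groups to higher spaces rests on a construction that also gives the following.

**Theorem D** (2.2.3). *Let $n\ge1$. Every connected $\pi$-finite space $B$ receives a map from some $BG$, with $G$ finite, such that $L_{T(n)}\Sigma^\infty_+BG\to L_{T(n)}\Sigma^\infty_+B$ has a section.*

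Two further $K(n)$-local results of [Rag] are not extended here. We do not identify $C_t(M)$ with the universal target, and we do not decide whether $\mathbb Q\otimes M$ can be recovered from $C_0(M)$.

### 1.2 Background on Amenability

The $\infty$-category $\mathrm{Sp}_{T(n)}$ is $\infty$-semiadditive [CSY, Theorem A]. Thus, for a map $f$ of $\pi$-finite spaces, the norm $f_!\to f_*$ is invertible on $T(n)$-local local systems. The composite
$$|f|\colon N\to f_*f^*N\simeq f_!f^*N\to N$$
is, at each point, multiplication by the *cardinality* $|F|\in\pi_0\mathbb S_{T(n)}$ of the fiber $F$ [CSY, 3.1.13, 3.3.4]. The map $f$ is *amenable* if $|f|$ is invertible. In that case the first arrow has a retraction and the last has a section.

Invertibility of $|F|$ can be tested in $\pi_0E_n$ [CSY, 5.1.17]. That ring carries an operation $\delta$ with
$$\delta|F|=|BC_p|\,|F|-|F\wr C_p|,$$
which restricts to $(x-x^p)/p$ on $\mathbb Z_{(p)}$ [CSY, 4.2.12, 4.3.1, 4.1.11].

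### 1.3 Outline of the Proof

We prove a fixed point formula for $\pi$-finite spaces with an action of $\Lambda$, by induction on the truncation level. For finite sets the formula is immediate. At each later step we cover the space by one of lower level and use descent. Since $C_t$ does not preserve infinite limits, the cover has to be chosen so that descent holds for a finitary reason.

For a finite groupoid we use a covering space. Descent then follows from the vanishing of certain geometric fixed points, and this is where the number $c=n-t$ enters.

For a connected space $B$ of higher level, the obvious cover $\mathrm{pt}\to B$ does not work, because $\mathcal LB$ is usually disconnected. However, its fiber has a non-zero rational cardinality in $\pi_0E_n$. Taking the fiberwise wreath product with $C_p$ lowers the valuation of this cardinality by one, without raising the truncation level of the cover. After finitely many steps the cover is amenable, and descent along it is preserved by every exact functor.

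### 1.4 Organization

Section 2 constructs amenable covers. Section 3 sets up the character map and proves a vanishing lemma. Section 4 proves the fixed point formula. Section 5 treats integration and proves Theorem C.

### 1.5 Acknowledgments

The argument lowering valuations is that of [CSY, 4.3.7]. What we add is its fiberwise use. Viewing characters as geometric fixed points of local systems is modeled on Lurie's tempered cohomology [Lur]. The descent technique for finite groups is due to Mathew, Naumann and Noel [MNN].

### 1.6 Terminology and Notation

1. We write $\Gamma(X;N)$ for the limit of a local system $N$ on $X$, and $\mathbb 1$ for $\mathbb S_{T(n)}$.
2. We choose a finite $p$-local associative ring spectrum $V_t$ of type $t$, and let $T(t)$ be its telescope, with $T(0)=H\mathbb Q$. Then $V_t\otimes L_{T(t)}Y\simeq T(t)\otimes Y$ for all $Y$. On $\mathrm{Sp}_{T(t)}$, tensoring with $V_t$ is conservative and preserves limits.
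3. For a spectrum $N$ with an action of a finite group, $\underline N$ is the associated Borel-complete genuine spectrum. Geometric fixed points are denoted by $\Phi^H$.
4. The Čech nerve of $E\to X$ is denoted by $E^{[\bullet]}$.

## 2 Amenable Covers

In this section we show that every $\pi$-finite space which is not a groupoid has an amenable cover of lower truncation level.

### 2.1 Cardinalities in Morava $E$-Theory

Cardinalities in this subsection are taken in $\pi_0E_n$.

**Lemma 2.1.1.** *For every pointed $\pi$-finite space $B$, the element $|\Omega B|$ is non-zero and lies in $\mathbb Z_{(p)}$.*

*Proof.* The dimension of $L_{K(n)}(E_n\otimes\Sigma^\infty_+A)$ is the $K(n)$-Euler characteristic of $A$ [CSY, 5.1.8]. By [Lur, Corollary 4.8.6], this is the number of components of $\operatorname{colim}_s\operatorname{Map}(B(\mathbb Z/p^s)^n,A)$. For $A=\Omega B$ it is therefore a positive integer, and it equals $|\Omega B|\,|\Omega^2B|$ by [CSY, 3.3.10].

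By induction on the truncation level, $|\Omega^2B|$ is a non-zero rational number. Hence so is $|\Omega B|$. Finally, $\mathbb Q\cap\pi_0E_n=\mathbb Z_{(p)}$. ∎

**Lemma 2.1.2.** *If $|F|\in\mathbb Z_{(p)}$ has valuation $0<v<\infty$, then $|F\wr C_p|$ lies in $\mathbb Z_{(p)}$ and has valuation $v-1$.*

*Proof.* We have $|BC_p|=p^{n-1}$ by [CSY, 5.3.3]. The formula for $\delta$ gives
$$|F\wr C_p|=p^{n-1}|F|-\frac{|F|}{p}+\frac{|F|^p}{p}.$$
The middle term has valuation $v-1$, and the other two have valuation at least $v$. ∎

### 2.2 Construction and Descent

**Proposition 2.2.1.** *Let $m\ge1$, and let $B$ be an $(m+1)$-finite space. There is an amenable map $E\to B$ with $E$ $m$-finite. If $B$ is connected, we can take $E$ connected.*

*Proof.* We may assume that $B$ is connected. Given $E\to B$ with fiber $F$, let
$$E'=(E\times_B\cdots\times_BE)_{hC_p}\to B,$$
with $p$ factors permuted cyclically. The fiber of this map is $F\wr C_p$.

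Suppose that $E$ is $m$-finite. The map $E\times_B\cdots\times_BE\to E^p$ has fiber $(\Omega B)^{p-1}$, so its source is $m$-finite. Since $m\ge1$, the space $E'$ is $m$-finite as well.

Start with $\mathrm{pt}\to B$ and iterate. By Lemmas 2.1.1 and 2.1.2, we reach a map whose fiber has invertible cardinality in $\pi_0E_n$. This cardinality is the sum of the contributions of the components of $E$. As $\pi_0E_n$ is local, one contribution is invertible. The corresponding component is amenable over $B$ by [CSY, 5.1.17]. ∎

**Lemma 2.2.2.** *Let $f\colon E\to B$ be amenable, and write $f_k\colon E^{[k]}\to B$ for the projections. For every exact functor $P\colon \mathrm{Fun}(B,\mathrm{Sp}_{T(n)})\to\mathrm{Sp}_{T(t)}$ and every $N$, the map*
$$P(N)\to\operatorname{Tot}P(f_{\bullet*}f_\bullet^*N)$$
*is an isomorphism.*

*Proof.* Put $Q=f_*\mathbb 1$. Since $f_*\simeq f_!$, base change and the projection formula identify $f_{k*}f_k^*N$ with $Q^{\otimes k+1}\otimes N$.

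Let $I$ be the fiber of $\mathbb 1\to Q$. The fiber of $N\to\operatorname{Tot}_k$ is $I^{\otimes k+1}\otimes N$, with transition maps induced by $I\to\mathbb 1$ [MNN, Proposition 2.14]. The map $I\to\mathbb 1$ is null, because $\mathbb 1\to Q$ has a retraction.

The functor $P$ preserves partial totalizations. So the fiber of the map in question is the limit of a tower of null maps, and it vanishes. ∎

**Corollary 2.2.3.** *Theorem D holds.*

*Proof.* For an amenable map $E\to B$, take the colimit over $B$ of the section of $f_!\mathbb 1\to\mathbb 1$. This gives a section of $L_{T(n)}\Sigma_+^\infty E\to L_{T(n)}\Sigma_+^\infty B$. Now apply Proposition 2.2.1 repeatedly, until the source is connected and $1$-finite. ∎

## 3 Characters and Fixed Points

We now construct the character map. It is convenient to allow $\Lambda$ to act on the space.

### 3.1 The Character Map

**Definition 3.1.1.** The $\infty$-category $\mathcal X$ of *$\Lambda$-spaces* is the colimit over $r\geq1$, along pullback, of the $\infty$-categories of $\pi$-finite spaces over $B\Lambda_r$.

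An object $X$ is thus represented by a map $X_r\to B\Lambda_r$, and we write $X_s$ for its pullback to $B\Lambda_s$. We call $X$ *$m$-truncated* if this map is $m$-truncated. For $m\ge1$, this holds exactly when $X_r$ is $m$-finite.

The category $\mathcal X$ has finite limits. We put $X^{h\Lambda}=\operatorname{Map}_{\mathcal X}(\mathrm{pt},X)$. This is the colimit of the spaces of sections of $X_s\to B\Lambda_s$, and it commutes with fiber products.

**Definition 3.1.2.** Let $N$ be a local system of $T(n)$-local spectra on $X_r$. For $Y\in\mathcal X_{/X}$, let
$$F(Y;N)=L_{T(t)}\operatorname*{colim}_{s,k}\Gamma(Y_s;N\otimes S^{kW}),$$
suppressing pullbacks from the notation. This is contravariant in $Y$ and exact in $N$.

The objects $\sigma\colon\mathrm{pt}\to X$ span a full subcategory of $\mathcal X_{/X}$ equivalent to $X^{h\Lambda}$. Restricting to it and taking the right Kan extension gives the *character map*
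$$\chi_Y\colon F(Y;N)\to\lim_{\sigma\in Y^{h\Lambda}}F(\mathrm{pt};\sigma^*N).$$

Since $S^{kW}$ is invertible, base change gives
$$F(X;g_*g^*N)\simeq F(Y;N)\tag{1}$$
for every $g\colon Y\to X$.

**Lemma 3.1.3.** *Let $E\to X$ be a map of $\Lambda$-spaces. Suppose that:*

1. *$F(X;N)\to\operatorname{Tot}F(E^{[\bullet]};N)$ is an isomorphism;*
2. *$\chi_{E^{[k]}}$ is an isomorphism for all $k$;*
3. *$F(\mathrm{pt};\sigma^*N)=0$ whenever $\sigma\in X^{h\Lambda}$ does not lift to $E$.*

*Then $\chi_X$ is an isomorphism.*

*Proof.* The simplicial space $(E^{[\bullet]})^{h\Lambda}$ is the Čech nerve of $E^{h\Lambda}\to X^{h\Lambda}$. Its realization is the union $U$ of the components in the image. Conditions 1 and 2 therefore identify $F(X;N)$ with the limit over $U$. By condition 3, the other components contribute nothing. ∎

### 3.2 A Vanishing Lemma

We use the following part of the computation of the Balmer spectrum of a finite abelian group. See also [KL] for an explicit construction.

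**Theorem 3.2.1** ([BHN+, Theorem 1.3]). *Let $V$ be an elementary abelian $p$-group of rank greater than $n-t$. There is a compact genuine $V$-spectrum $Y$ whose underlying spectrum is $K(n)$-acyclic and such that $K(t)_*\Phi^VY\ne0$.*

**Lemma 3.2.2.** *Let $H$ be a finite group which either is not a $p$-group or contains $C_p^{c+1}$. Then $T(t)\otimes\Phi^H\underline{\mathbb 1}=0$.*

*Proof.* In the first case, the transfer exhibits $\underline{\mathbb 1}$ as a retract of a spectrum induced from a Sylow $p$-subgroup. This subgroup is proper, so $\Phi^H\underline{\mathbb 1}=0$.

In the second case, take $Y$ as in Theorem 3.2.1 for $V=C_p^{c+1}\subseteq H$. Its norm $Y'=N_V^HY$ is compact, has underlying spectrum a tensor power of $Y$, and satisfies $\Phi^HY'\simeq\Phi^VY$ [HHR, Appendix B].

The spectrum $\underline{\mathbb 1}\otimes Y'$ is Borel-complete, since $Y'$ is dualizable. Its underlying spectrum vanishes, since that of $Y'$ has type greater than $n$. Hence $\underline{\mathbb 1}\otimes Y'=0$, and so
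$$\Phi^H\underline{\mathbb 1}\otimes\Phi^VY=0.$$
The finite spectrum $\Phi^VY$ has type at most $t$. The thick subcategory theorem now gives $V_t\otimes\Phi^H\underline{\mathbb 1}=0$, which implies the claim. ∎

## 4 The Character Isomorphism

In this section we prove that $\chi_X$ is always an isomorphism. Both its source and its target take finite disjoint unions to products, so we may assume that $X_r$ is connected.

### 4.1 Sets and Groupoids

Note that a subgroup of $\Lambda_s$ is proper if and only if its image in $\Lambda_1$ is proper, which happens if and only if it fixes a non-zero vector of $W$.

**Lemma 4.1.1.** *If $X$ is $0$-truncated, then $\chi_X$ is an isomorphism.*

*Proof.* We have $X_r=BH$ for a subgroup $H\subseteq\Lambda_r$. If $H=\Lambda_r$, then $X=\mathrm{pt}$ and there is nothing to prove.

Otherwise $X^{h\Lambda}$ is empty. Also $W^H\ne0$, so the Euler class $S^0\to S^W$ is null over $X_r$. Thus both sides vanish. ∎

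**Proposition 4.1.2.** *If $X$ is $1$-truncated, then $\chi_X$ is an isomorphism.*

*Proof.* Write $X_r=BG$. Then $X_s=BG_s$, where $G_s=G\times_{\Lambda_r}\Lambda_s$. Fix $s\ge r$ such that $p^{s-1}$ kills every $p$-element of $G$. Let $\mathcal F$ be the family of subgroups of $G_s$ that map injectively to $\Lambda_s$, and put
$$S=\coprod_{H\in\mathcal F}G_s/H,\qquad E_s=S_{hG_s}=\coprod_{H\in\mathcal F}BH.$$
We verify the conditions of Lemma 3.1.3 for $E\to X$.

The $\Lambda$-space $E$ is $0$-truncated and $E\to X$ is a finite covering. So all $E^{[k]}$ are $0$-truncated, and condition 2 follows from Lemma 4.1.1.

A point of $X^{h\Lambda}$ is represented by a continuous homomorphism $\Lambda\to G$ lifting $\Lambda\to\Lambda_r$. It factors through $\Lambda_s$, and the graph of this factorization belongs to $\mathcal F$. Hence every point lifts to $E$, and condition 3 is vacuous.

For condition 1, consider the genuine $G_s$-ring spectrum
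$$R=\underline{\mathbb 1}\otimes S^{\infty W}\otimes T(t).$$
We claim that $\Phi^HR=0$ for every $H\notin\mathcal F$. If $H$ does not surject onto $\Lambda_s$, then $\Phi^HS^{\infty W}=0$. If $H$ is not a $p$-group, Lemma 3.2.2 applies.

In the remaining case, $H$ is a $p$-group surjecting onto $\Lambda_s$ with non-trivial kernel. For each $\lambda\in\Lambda_s$, choose $(g,\lambda)\in H$. Its $p^{s-1}$-th power is $(1,p^{s-1}\lambda)$. So $H$ contains the central subgroup $1\times p^{s-1}\Lambda_s\cong C_p^c$. It also contains an element $(z,0)$ of order $p$. Together they generate a copy of $C_p^{c+1}$, and Lemma 3.2.2 proves the claim.

A ring spectrum whose geometric fixed points vanish outside $\mathcal F$ is $\mathcal F$-nilpotent [MNN, Theorem 6.41]. Consequently, for every $R$-module $Z$, the map
$$Z\to\operatorname{Tot}\big(Z\otimes\mathbb D(S^{\times(\bullet+1)}_+)\big)\tag{2}$$
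is an isomorphism, where $\mathbb D$ denotes the dual.

For $s'\ge s$, let $N_{s'}$ be the pushforward of $N$ along $X_{s'}\to X_s$. Take
$$Z=\operatorname*{colim}_{s'}\ \underline{N_{s'}}\otimes S^{\infty W}\otimes T(t).$$
Genuine fixed points preserve colimits, and tensoring with a compact $G_s$-spectrum preserves Borel-completeness. Hence, naturally in the finite $G_s$-set $S'$, we have
$$\big(Z\otimes\mathbb D(S'_+)\big)^{G_s}\simeq V_t\otimes F(S'_{hG_s};N).$$
Taking fixed points in (2) gives condition 1 after tensoring with $V_t$, which suffices. ∎

### 4.2 Higher Spaces

**Theorem 4.2.1.** *For every $\Lambda$-space $X$ and every local system $N$ of $T(n)$-local spectra on $X_r$, the map $\chi_X$ is an isomorphism.*

*Proof.* Suppose the theorem holds for $m$-truncated $\Lambda$-spaces, where $m\ge1$. The case $m=1$ is Proposition 4.1.2. Let $X$ be $(m+1)$-truncated. By Proposition 2.2.1, there is an amenable map $f\colon E_r\to X_r$ with $E_r$ $m$-finite. We verify the conditions of Lemma 3.1.3 for $E\to X$.

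Condition 1 follows from (1) and Lemma 2.2.2, applied to the exact functor $F(X;-)$.

A fiber product of $m$-truncated objects over an $(m+1)$-truncated one is $m$-truncated. So condition 2 follows from the inductive hypothesis.

For condition 3, suppose that $\sigma$ does not lift, and put $E_\sigma=E\times_X\mathrm{pt}$. This $\Lambda$-space is $m$-truncated, and $E_\sigma^{h\Lambda}$ is empty. By induction, $F(E_\sigma;N)=0$. Since $f$ is amenable, $\sigma^*N$ is a retract of $\sigma^*f_*f^*N$. By base change and (1), the spectrum $F(\mathrm{pt};\sigma^*N)$ is then a retract of $F(E_\sigma;N)$, so it vanishes. ∎

We now define $\mathrm{Ch}_A$ precisely. Composition of functors gives
$$\mathcal LA\times\mathrm{Fun}(A,\mathrm{Sp}_{T(n)})\to\operatorname*{colim}_r\mathrm{Fun}(B\Lambda_r,\mathrm{Sp}_{T(n)})\xrightarrow{F(\mathrm{pt};-)}\mathrm{Sp}_{T(t)},$$
and $\mathrm{Ch}_A$ is the adjoint functor. It is natural with respect to pullback in $A$. It takes the constant system $M$ to the constant system $C_t(M)$.

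**Corollary 4.2.2.** *For every map $q\colon A\to B$ of $\pi$-finite spaces, the map $\mathrm{Ch}_Bq_*\to(\mathcal Lq)_*\mathrm{Ch}_A$ is an isomorphism. In particular, $C_t(M^A)\simeq C_t(M)^{\mathcal LA}$.*

*Proof.* Represent a point of $\mathcal LB$ by $\beta\colon B\Lambda_r\to B$, and let $X_r=B\Lambda_r\times_BA$. The fiber of $\mathcal Lq$ over $\beta$ is $X^{h\Lambda}$. By base change, the value at $\beta$ of the map in question is $\chi_X$, so Theorem 4.2.1 applies. For the last claim, take $B=\mathrm{pt}$ and a constant local system. ∎

## 5 Integration and Applications

### 5.1 Norms and Transfers

For $q\colon A\to B$, consider the commutative square formed by $\mathrm{Ch}_A$, $\mathrm{Ch}_B$, $q^*$ and $(\mathcal Lq)^*$. Following [CSY, 2.2.9], it is *ambidextrous* if the composite
$$(\mathcal Lq)_!\mathrm{Ch}_A\to\mathrm{Ch}_Bq_!\xrightarrow{\mathrm{Nm}}\mathrm{Ch}_Bq_*\to(\mathcal Lq)_*\mathrm{Ch}_A$$
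is the norm of $\mathcal Lq$. If this holds, the first arrow is invertible by Corollary 4.2.2.

**Proposition 5.1.1.** *The square is ambidextrous for every map $q$ of $\pi$-finite spaces.*

*Proof.* We use the argument of [CSY, 3.2.3, 3.4.7], by induction on the truncation level of $q$. If $q$ is an isomorphism, the claim is clear.

Let $\Delta\colon A\to A\times_BA$ be the diagonal, and let $\pi_1,\pi_2$ be the projections. The norm of $q$ is by definition the mate of
$$\nu_q\colon q^*q_!\simeq\pi_{2!}\pi_1^*\xrightarrow{\ \mu_\Delta\ }\pi_{2!}\Delta_!\Delta^*\pi_1^*\simeq\mathrm{Id},$$
where $\mu_\Delta\colon\mathrm{Id}\to\Delta_*\Delta^*\simeq\Delta_!\Delta^*$ is the unit. Since $\mathcal L$ preserves fiber products, $\nu_{\mathcal Lq}$ is given by the same formula with $\mathcal L$ applied to all the maps.

By [CSY, 2.2.11(1)], it suffices to show that the Beck–Chevalley maps for left adjoints intertwine $\nu_q$ and $\nu_{\mathcal Lq}$. For the two outer isomorphisms, this follows from the naturality of $\mathrm{Ch}$ and the pasting laws [CSY, 2.2.4, 2.2.6].

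By induction, the square of $\Delta$ is ambidextrous, so its Beck–Chevalley map for left adjoints is invertible. The compatibility with $\mu_\Delta$ then follows from [CSY, 2.2.11(2)]. ∎

This completes the proof of Theorem B. Define the *character* of a $T(n)$-local spectrum $M$ to be the composite
$$\mathrm{ch}_A\colon M^A\to C_t(M^A)\simeq C_t(M)^{\mathcal LA}.$$

**Corollary 5.1.2.** *For every map $q\colon A\to B$ of $\pi$-finite spaces, we have*
$$\mathrm{ch}_B\circ\int_q\simeq\int_{\mathcal Lq}\circ\ \mathrm{ch}_A.$$
*In particular, the map $\pi_0\mathbb 1\to\pi_0C_t(\mathbb 1)$ takes $|A|$ to $|\mathcal LA|$.*

*Proof.* The transfer $\int_q$ is obtained by applying $\Gamma(B;-)$ to $q_*q^*M\simeq q_!q^*M\to M$. By Theorem B and [CSY, 2.2.3], the functor $\mathrm{Ch}_B$ takes this map to the corresponding map for $\mathcal Lq$ and $C_t(M)$. The first claim follows because
$$\Gamma(B;N)\to C_t(\Gamma(B;N))\simeq\Gamma(\mathcal LB;\mathrm{Ch}_BN)$$
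is natural in $N$. For the second, take $B=\mathrm{pt}$ and integrate the constant function $1$. ∎

**Example 5.1.3.** Let $\mathcal E$ be an idempotent complete, $L_{n-1}^f$-local stable $\infty$-category, and let $G$ be a $\pi$-finite $p$-group. By [BMCSY, Theorem A], we have $L_{T(n)}K(\mathcal E^{BG})\simeq (L_{T(n)}K(\mathcal E))^{BG}$. Hence
$$C_t\big(L_{T(n)}K(\mathcal E^{BG})\big)\simeq C_t\big(L_{T(n)}K(\mathcal E)\big)^{\mathcal LBG}.$$
These $K$-theory spectra need not be $K(n)$-local [BHLS].

### 5.2 Beyond $K(n)$-Localization

In this subsection $t=0$, and tensor products are taken in $\mathrm{Sp}_{T(n)}$.

**Theorem 5.2.1.** *For $n\ge2$, there is a $K(n)$-acyclic $M\in\mathrm{Sp}_{T(n)}$ with $C_0(M)\ne0$.*

*Proof.* Let $\epsilon$ be the fiber of $\mathbb 1\to\mathbb S_{K(n)}$. It is non-zero by [BHLS]. Since $L_n$ is smashing, $\epsilon$ is the unit of the tensor ideal of $K(n)$-acyclic objects. So $R=\operatorname{End}(\epsilon)$ is a non-zero $T(n)$-local commutative ring.

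By [BSY, Theorem D], the ring $R$ maps to a Lubin–Tate theory $E$. The ring $C_0(E)$ is non-zero [HKR, §6]. Hence $C_0(R)\ne0$.

Put $D_j=\Gamma(B\Lambda_j;\mathbb 1\otimes S^{jW})$. By semiadditivity, $D_j$ is dualizable and $D_j\otimes M\simeq\Gamma(B\Lambda_j;M\otimes S^{jW})$ for all $M$. Let $g_j\colon\mathbb 1\to D_j$ be $p^j$ times the Euler class. These maps have three properties:

- A class $y\in\pi_0M$ dies in $C_0(M)$ if and only if $g_j\otimes y=0$ for some $j$.
- The map $g_{2j}$ factors through $g_j\otimes g_j$.
- The map $g_{2j}$ factors through $p^jg_j$.

Applying the first property to $1\in\pi_0R$, we find that $g_j\otimes\epsilon\ne0$ for all $j$.

We claim that $g_j\otimes\epsilon$ is not phantom. The compact objects of $\mathrm{Sp}_{T(n)}$ form an essentially countable homotopy category, so a composite of two phantom maps is zero [HPS, §4]. Tensoring with $D_j$ preserves phantom maps. If $g_j\otimes\epsilon$ were phantom, we would get $g_j\otimes g_j\otimes\epsilon=0$. The second property would then give $g_{2j}\otimes\epsilon=0$, a contradiction.

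We can therefore choose compact objects $K_j$ and classes $z_j\in\pi_0M_j$, where $M_j=K_j^\vee\otimes\epsilon$, such that $g_{2j}\otimes z_j\ne0$. The spectrum
$$M=L_{T(n)}\bigoplus_jM_j$$
is $K(n)$-acyclic. It is also $p$-complete, so the map $\bigoplus_j\mathbb S\to M$ given by the $z_j$ extends over the $p$-completion. This defines a class $y=\sum_jp^jz_j\in\pi_0M$.

The projection of $g_j\otimes y$ to $D_j\otimes M_j$ is $p^jg_j\otimes z_j$, which is non-zero by the third property. Hence $y$ survives in $C_0(M)$. ∎
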